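\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Kum}{Kum}
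\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Approximation on Kummer surfaces]{Approximation on Kummer surfaces in the case of generic $2$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming finiteness of Shafarevich--Tate groups, Morgan proved that rational points are Zariski dense on everywhere locally soluble Kummer varieties attached to suitable $2$-coverings of abelian varieties with large mod $2$ Galois image. We derive approximation theorems from the same hypotheses. For the K3 surfaces that arise from genus $2$ curves over a number field, we show that the closure of the rational points in the product of the local points over any finite set of places has non-empty interior. For geometrically simple Jacobians over $\Q$, the rational points are moreover dense in the $p$-adic points for every large prime $p$ satisfying an explicit condition on the reduction of the curve. The proofs exploit the two Kummer structures that these surfaces carry over their ground field.
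\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article studies how the rational points of the Kummer varieties treated by Swinnerton-Dyer's descent-fibration method are distributed among their local points. Conditional on finiteness of Shafarevich--Tate groups, the method was applied to Kummer varieties in \cite{SSD05,HS16,Har19}. Morgan \cite{Mor23} extended it to abelian varieties with maximal Galois action on the $2$-torsion, proving the Hasse principle together with Zariski density. For later results on the Hasse principle in this circle of ideas, see \cite{MS24,BM25,CSS26,CS26}.

For a K3 surface $X$ over a number field $K$, much more than Zariski density is expected. Skorobogatov \cite{Sko09} conjectures that $X(K)$ is dense in the Brauer--Manin set. The Brauer group of $X$ is finite modulo constants \cite{SZ08}, so the conjecture makes two predictions. First, the closure of $X(K)$ in $\prod_{v\in S}X(K_v)$ should be open for every finite set of places $S$. Second, if $X(K)\neq\emptyset$ then $X(K)$ should be dense in $X(K_v)$ for almost all $v$. The descent-fibration method does not reach either statement directly. It produces Mordell--Weil groups of rank $1$, whose $p$-adic closures have dimension $1$, and for odd $p$ a $2$-descent does not detect the position of a point in a pro-$p$ group.

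Results on $p$-adic density are known for some special K3 surfaces. Swinnerton-Dyer \cite{SD13} treats certain diagonal quartics at $p=2$. Pannekoek \cite{Pan13} and Konstantinou--Navone--Spencer \cite{KNS26} treat $\Kum(E\times E)$ for elliptic curves $E/\Q$; the latter prove density at all large primes when $E$ has no complex multiplication and has a rational point of order $2$. These arguments use elliptic fibrations or rational curves defined over the ground field. We use neither, and obtain results towards both predictions for all the K3 surfaces in \cite[Theorem 1.2]{Mor23} for which Zariski density is proved there.

We state this case first. Let $f\in\Z[x]$ be a squarefree sextic, let $J$ be the Jacobian of the curve $y^2=f(x)$, and let $X$ be the Kummer surface attached to a class $\fa\in H^1(\Q,J[2])$.

\begin{theorem}\label{thm:sextic}
Suppose that $f$ has Galois group $S_6$ and that $\fa$ is non-trivial over the splitting field of $f$. Suppose that $\fa$ is unramified at some odd prime which divides the discriminant of $f$ exactly once and does not divide its leading coefficient. Assume that the Shafarevich--Tate groups of the quadratic twists of $J$ have finite $2$-primary part. If $X$ is everywhere locally soluble, then $X(\Q)\neq\emptyset$ and the following hold.
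\begin{itemize}
\item[(i)] For every finite set $S$ of places, each point of $X(\Q)$ has a neighbourhood in $\prod_{p\in S}X(\Q_p)$ in which the rational points are dense.
\item[(ii)] The set $X(\Q)$ is dense in $X(\Q_p)$ for every sufficiently large prime $p$ such that $f$ has no root modulo $p$ and such that $\#J(\F_{p^2})$ is coprime to $2p$ and has no square divisor greater than $\sqrt p$.
\end{itemize}
\end{theorem}

The existence of a rational point is Morgan's theorem. The new assertions are (i) and (ii).

\subsection{Statement of the main result}
Let $A/K$ be a principally polarised abelian variety of dimension at least $2$ and put $G=\textup{Gal}(K(A[2])/K)$. Let $\mathfrak c\in H^1(G,A[2])$ be the class of the torsor of quadratic refinements of the Weil pairing. Fix $\fa\in H^1(K,A[2])$, with corresponding $2$-covering $Y$ and Kummer variety $X=\Kum(Y)$. The following are exactly the hypotheses of \cite[Theorem 1.9]{Mor23}.

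\begin{assumption}\label{ass}
We suppose that $X$ is everywhere locally soluble, and that:
\begin{itemize}
\item[(A)] the $G$-module $A[2]$ is simple, with endomorphism ring $\F_2$;
\item[(B)] some element of $G$ has no non-zero fixed vector in $A[2]$;
\item[(C)] the classes in $H^1(G,A[2])$ that vanish on every cyclic subgroup of $G$ are the multiples of $\mathfrak c$;
\item[(D)] $\fa\notin H^1(G,A[2])$, and $\fa$ is unramified at some odd prime where $A$ has semistable reduction, odd conductor exponent, and geometric component group of odd order;
\item[(E)] for each quadratic twist of $A$ of $2^\infty$-Selmer rank $1$, the Shafarevich--Tate group has finite $2$-primary part.
\end{itemize}
\end{assumption}

Morgan concludes that $X(K)$ is Zariski dense in $X$. We prove the following.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item[(i)] If $A$ is the Jacobian of a genus $2$ curve, then for every finite set $S$ of places of $K$, the closure of $X(K)$ in $\prod_{v\in S}X(K_v)$ has non-empty interior. More precisely, there is a point of $X(K)$ which is an interior point of this closure for every $S$.
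\item[(ii)] In any dimension, $X(K)$ is Zariski dense in the Weil restriction $\textup{R}_{K/\Q}X$. If $A[\ell]$ is a simple Galois module for every odd prime $\ell$, then $X(K)$ is not thin in $X$.
\end{itemize}
\end{theorem}

Part (i) is the main point. The set $S$ may contain archimedean places, places of bad reduction, and several places of the same residue characteristic.

\subsection{Propagation of rational points}
In Theorem \ref{thm:main}(i), Assumption \ref{ass} serves only to produce one sufficiently general rational point. The rest of the argument is unconditional. Let $C/K$ be any curve of genus $2$, let $J$ be its Jacobian, and let $X$ be the Kummer surface of any $2$-covering of $J$. Put $\cX=\textup{R}_{K/\Q}X$. For a finite set $S$ of places of $\Q$, write $\Q_S=\prod_{p\in S}\Q_p$, so that $\cX(\Q_S)$ is the product of the $X(K_v)$ over the places $v$ above $S$.

We define \emph{general} points in Section \ref{ssec:weil}. They include the points of $X(K)$, away from $32$ lines, whose associated point on a quadratic twist $J^\chi$ generates a Zariski-dense subgroup of $\textup{R}_{K/\Q}J^\chi$.

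\begin{theorem}\label{thm:open}
Let $\Omega$ be the closure of $X(K)$ in $\cX(\Q_S)$.
\begin{itemize}
\item[(i)] Every general point of $X(K)$ is an interior point of $\Omega$.
\item[(ii)] If $J$ is geometrically simple, there is a dense Zariski-open subset $U\subseteq\cX$, independent of $S$, such that $\Omega\cap U(\Q_S)$ is open.
\end{itemize}
\end{theorem}

The set $U$ is given in Definition \ref{def:U}. For $K=\Q$ it is the complement of the $32$ lines and finitely many points.

Now take $K=\Q$. Call an odd prime $p$ \emph{suitable} if $C$ has good reduction at $p$, the reduction has no $\F_p$-rational Weierstrass point, and the integer $N_p=\#J(\F_{p^2})$ is coprime to $2p$ and has no square divisor greater than $\sqrt p$. Denote by $\kappa$ the canonical class of $C$.

\begin{theorem}\label{thm:dense}
Suppose that $K=\Q$, that $J$ is geometrically simple, and that $U(\Q)\neq\emptyset$. Then there is a constant $p_1$ with the following property. If $S$ is a finite set of suitable primes $p>p_1$ for which the integers $pN_p$ are pairwise coprime, then $X(\Q)$ is dense in $\prod_{p\in S}X(\Q_p)$.

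If the only $P\in C(\overline\Q)$ with $2P-\kappa$ torsion are the Weierstrass points, then $p_1$ may be taken to be an absolute constant.
\end{theorem}

\begin{remark}
These results fall short of Skorobogatov's conjecture. At an arbitrary set of places we do not determine which open set occurs, and we do not prove density at almost all primes. For a sextic with Galois group $S_6$, the primes $p$ such that $f$ has no root modulo $p$ and $N_p$ is odd have density $2/9$. We expect all but a density zero subset of these to be suitable, but we cannot prove that a given such curve has infinitely many suitable primes.
\end{remark}

\subsection{Outline of the argument}
By an observation of Cassels and Flynn \cite[Chapter 16]{CF96}, whose twisted form is noted in \cite[Remark 8.12]{Mor23}, the surface $X$ is the Kummer surface of two $2$-coverings of $J$. Multiplication by odd integers on these coverings gives two families of rational self-maps of $X$ over $K$. We alternate between the two families, much as Swinnerton-Dyer \cite{SD13} alternates between two elliptic fibrations.
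\begin{itemize}
\item Each family interpolates to a $p$-adic flow, which is a homothety in logarithmic coordinates. Ax's theorem shows that the conjugates of one flow by the other span the tangent space. As in the orbit theorem of control theory \cite{Sus73}, this makes orbits open (Sections \ref{sec:indep} and \ref{sec:orbits}).
\item A further twist by two primes turns Morgan's point into a general one (Section \ref{sec:main}).
\item At a suitable prime, a small open set around a torsion point is mapped onto a neighbourhood of the origin. The closure of the rational points therefore contains a whole exceptional line, which is a copy of $C$ for the other Kummer structure. Starting from this curve we reach every residue disc by the Weil bound, and fill each disc by an action of $\SL_2(\F_p)$ (Section \ref{sec:dense}). The use of the Weil bound to link large cyclic subgroups is modelled on \cite{BGS16}; compare also \cite{KNS26}.
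\end{itemize}

\subsection{Notation and conventions}
Quadratic characters may be trivial, and a superscript $\chi$ denotes the quadratic twist by $\chi$. We write $\Q_\infty=\R$. A \emph{torsion coset} in an abelian variety over an algebraically closed field is a translate of an abelian subvariety by a torsion point; there are countably many of them. We often use that a non-zero convergent power series in one variable has only countably many zeros. References to \cite{Mor23} follow the numbering of the September 2023 version.

\section{Setup and preliminary results}

\subsection{Multiplication maps}\label{ssec:mult}
Let $\pi:Y\to A$ be the $2$-covering with class $\fa$. Thus $Y$ is a torsor under $A$, and $\pi(y+a)=\pi(y)+2a$. For an odd integer $m$, put
\[ [m]y=y+\tfrac{m-1}{2}\pi(y). \]
Then $\pi([m]y)=m\pi(y)$ and $[m][m']=[mm']$. The involution $\iota=[-1]$ has fixed locus $\pi^{-1}(0)$, and $X=\Kum(Y)$ is the quotient by $\iota$ of the blow-up of $Y$ in this locus. Let $E\subset X$ be the image of the exceptional divisor. The quotient map
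\[ q:Y\setminus\pi^{-1}(0)\longrightarrow X\setminus E \]
is an \'etale double cover. We keep the letters $\pi$ and $q$ for the quadratic twists of these maps.

Let $F\supseteq K$ be a field and let $x\in(X\setminus E)(F)$. For a unique quadratic character $\chi$ of $F$, the point $x$ lifts to some $y\in Y^\chi(F)$, and $y$ is unique up to $\iota$. If $m\pi(y)\neq0$, we say that $[m]x$ is \emph{defined} and put $[m]x=q([m]y)$. This gives a $K$-morphism from a Zariski-open subset of $X$ to $X$.

If $y\in Y^\chi(K)$, then $\pi(y)\in A^\chi(K)$ has image $\fa$ under the Kummer map. In particular,
\begin{equation}\label{eq:nontorsion}
\text{if $\fa\neq0$ and $A(K)[2]=0$, then $\pi(y)$ has infinite order.}
\end{equation}

\subsection{The two Kummer structures}\label{ssec:two}
Let $C$ be a genus $2$ curve with Jacobian $J$ and hyperelliptic involution $P\mapsto P'$. Put $\Sigma=C\times C$, and define $s_1,s_2:\Sigma\to J$ by
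\[ s_1(P,Q)=P-Q,\qquad s_2(P,Q)=P+Q-\kappa. \]
Let $\Sigma^\circ$ be the open set on which neither map vanishes, that is, on which $Q\notin\{P,P'\}$.

Let $\pi_1:Y_1\to J$ be a $2$-covering and let $X=\Kum(Y_1)$. Let $Y_2$ be the contracted product of the torsors $Y_1$ and $\textup{Pic}^1_C$. It is a $2$-covering via $\pi_2(y+D)=\pi_1(y)+2D-\kappa$. Define
\[ \widetilde\Sigma=\{(P,Q,y_1,y_2)\in\Sigma\times Y_1\times Y_2 : \pi_1(y_1)=P-Q,\ y_2=y_1+Q\}. \]
On $\widetilde\Sigma$ we have $\pi_i(y_i)=s_i(P,Q)$. For each $i$, this identifies $\widetilde\Sigma$ with the pull-back of $\pi_i$ along $s_i$. Consider the commuting involutions
\[ \sigma_1(P,Q,y_1,y_2)=(Q',P',y_1,\iota y_2),\qquad \sigma_2(P,Q,y_1,y_2)=(Q,P,\iota y_1,y_2). \]
They preserve $\widetilde\Sigma$, because $y_1+P'=y_2-\pi_2(y_2)$ and $\iota y_1+P=y_1+Q$.

The next lemma is the Cassels--Flynn isomorphism. The proof follows \cite[Theorem 3.5]{GH22}.

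\begin{lemma}\label{lem:two}
For $i=1,2$, projection to $Y_i$ induces an isomorphism $\widetilde\Sigma/\langle\sigma_1,\sigma_2\rangle\cong\Kum(Y_i)$. The group $\langle\sigma_1,\sigma_2\rangle$ acts freely above $\Sigma^\circ$.
\end{lemma}

\begin{proof}
The quotients of $\Sigma$ by $(P,Q)\mapsto(Q',P')$ and by $(P,Q)\mapsto(Q,P)$ are both isomorphic to $\textup{Sym}^2C$. The maps $s_1$ and $s_2$ respectively identify them with the blow-up of $J$ at $0$. By \'etale base change, $\widetilde\Sigma/\sigma_i$ is the blow-up of $Y_i$ in $\pi_i^{-1}(0)$, and the other involution acts on it as $\iota$. Finally, each non-trivial element of the group acts as $\iota$ on some coordinate $y_i$, so its fixed points satisfy $s_i=0$.
\end{proof}

We therefore identify $X$ with both $\Kum(Y_1)$ and $\Kum(Y_2)$, and write $E_i$, $q_i$ and $[m]_i$ for the objects of Section \ref{ssec:mult} attached to $Y_i$. Geometrically, each $E_i$ is a disjoint union of $16$ lines. Put $X^\circ=X\setminus(E_1\cup E_2)$.

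We say that $(P,Q)$ \emph{lies above} $x\in X$ if both are images of one point of $\widetilde\Sigma$. The points $s_i(P,Q)$ are then determined by $x$ up to sign. For $x\in X^\circ$, choosing a point of $\widetilde\Sigma$ over $x$ is the same as choosing lifts $y_1$ and $y_2$ of $x$.

Let $\fj=\Lie J$. For $P\in C$, let $\fl(P)\subset\fj$ be the tangent line to $C$ at $P$, translated to the origin. Then $\fl:C\to\mathbb P(\fj)$ is the canonical double cover. For $u\in\fl(P)$ and $v\in\fl(Q)$ we have $ds_1(u,v)=u-v$ and $ds_2(u,v)=u+v$. Hence both $s_i$ are \'etale on $\Sigma^\circ$, and
\begin{equation}\label{eq:theta}
\Theta(P,Q):=ds_2\circ ds_1^{-1}\quad\text{acts as $+1$ on $\fl(P)$ and as $-1$ on $\fl(Q)$.}
\end{equation}
The unordered pair $\rho(x)=\{\fl(P),\fl(Q)\}$ depends only on $x$. This defines a $K$-morphism $\rho:X\to\textup{Sym}^2\mathbb P(\fj)$ with finite fibres.

\subsection{Weil restriction}\label{ssec:weil}
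Put $n=[K:\Q]$. Denote by $\cX$, $\cX^\circ$, $\cJ$, $\bS$, $\bS^\circ$ the Weil restrictions to $\Q$ of $X$, $X^\circ$, $J$, $\Sigma$, $\Sigma^\circ$. Over an algebraically closed field $\KK$ of characteristic $0$, each is a product of $n$ conjugates. We index these by $j$, so that $\cJ=\prod_jJ_j$ and $\bS=\prod_j(C_j\times C_j)$. The notation above applies factor by factor.

Let $x\in\cX^\circ(\KK)$, and let $w\in\bS^\circ(\KK)$ lie above it. Denote by $e_i(x)$ the dimension of the Zariski closure of $\Z s_i(w)$ in $\cJ$. This is also the least dimension of a torsion coset containing $s_i(w)$, and it does not depend on $w$. We call $x$ \emph{general} if $e_1(x)=2n$ or $e_2(x)=2n$.

\section{Independence of the two Kummer structures}\label{sec:indep}

In this section we work over an algebraically closed field $\KK$ of characteristic $0$.

\subsection{Subvarieties that are cosets for both structures}

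\begin{defi}\label{def:U}
Suppose that $J$ is geometrically simple. Let $U$ be the complement in $\cX^\circ$ of the set of points $(x_j)$, with $(P_j,Q_j)$ lying above $x_j$, such that either
\begin{itemize}
\item[(a)] for some $j$, both $2P_j-\kappa$ and $2Q_j-\kappa$ are torsion; or
\item[(b)] for some $j\neq k$, an isomorphism $C_j\to C_k$ induces a map of projective lines taking $\rho(x_j)$ to $\rho(x_k)$.
\end{itemize}
\end{defi}

By Raynaud's theorem \cite{Ray83}, a curve of genus $2$ in its Jacobian contains only finitely many torsion points. So (a) holds for only finitely many $x_j$. There are also only finitely many isomorphisms in (b). Thus $U$ is a dense open subset of $\cX$, and it is Galois-stable, hence defined over $\Q$. Since $s_2+s_1=2P-\kappa$ and $s_2-s_1=2Q-\kappa$, condition (a) says that $s_1(P_j,Q_j)$ and $s_2(P_j,Q_j)$ are both torsion.

\begin{proposition}\label{prop:cosets}
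Suppose that $J$ is geometrically simple. Let $W\subseteq\bS$ be an irreducible closed subvariety containing a point that lies above $U$. If $s_1(W)$ and $s_2(W)$ are torsion cosets, then $W=\bS$.
\end{proposition}

\begin{proof}
Suppose not. Project to a minimal set of factors onto whose product $W$ does not surject, and renumber these factors $1,\dots,n$. We may then assume that $W\neq\bS$ and that $W$ surjects onto every product of $n-1$ factors. It remains true that $W$ contains a point of $\bS^\circ$ satisfying neither (a) nor (b).

Let $s_i(W)$ be a translate of the abelian subvariety $B_i$. As $W$ meets $\bS^\circ$, we have $\dim B_i=\dim W<2n$. For each $j$, the variety $B_i$ surjects onto $\prod_{k\neq j}J_k$. It therefore does not contain $J_j$, and simplicity shows that $B_i\cap J_j$ is finite. So $\dim W=2n-2$. If $n=1$, then $W$ is a point satisfying (a), a contradiction.

Let $n\geq2$. There are isomorphisms $\alpha_j,\beta_j:\fj_j\to\KK^2$ such that
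\[ \Lie B_1=\ker\textstyle\sum_j\alpha_j,\qquad \Lie B_2=\ker\sum_j\beta_j. \]
At a smooth point $w$ of $W\cap\bS^\circ$ we have $ds_i(T_wW)=\Lie B_i$. Hence $\Theta(w)=\bigoplus_j\Theta_j(w)$ maps $\Lie B_1$ onto $\Lie B_2$, which means that $\beta_j\Theta_j(w)\alpha_j^{-1}$ is independent of $j$. By \eqref{eq:theta}, the map $\Theta_j(w)$ determines $(P_j,Q_j)$ up to finite ambiguity. It follows that $\dim W\leq2$, so $n=2$.

Now $\Lie B_1$ and $\Lie B_2$ are the graphs of isomorphisms $\alpha,\beta:\fj_1\to\fj_2$, and $\beta\Theta_1(w)=\Theta_2(w)\alpha$. So $\alpha^{-1}\beta\Theta_1(w)$ has trace $0$ and determinant $-1$. Since $W$ dominates $C_1\times C_1$, the maps $\Theta_1(w)$ span the endomorphisms of trace $0$. Hence $\alpha^{-1}\beta$ is a scalar of determinant $1$, and $\beta=\pm\alpha$. Interchanging $P_2$ and $Q_2$ changes the sign of $\alpha$ and does not affect $\beta$ or condition (b). We may thus assume that $\beta=\alpha$.

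Adding and subtracting the relations satisfied by $ds_1$ and $ds_2$ on $W$, we find that
\[ P_2^*\omega=P_1^*(\alpha^*\omega),\qquad Q_2^*\omega=Q_1^*(\alpha^*\omega) \]
on $W$, for every $\omega\in\fj_2^*=H^0(C_2,\Omega^1)$. If $\omega,\omega'$ is a basis for the regular differentials on a genus $2$ curve, its function field is generated by $t=\omega'/\omega$ and $dt/\omega$. So the function fields of $C_1$ and $C_2$, pulled back by $P_1$ and $P_2$, have the same image in $\KK(W)$. This gives an isomorphism $C_1\to C_2$ inducing $\alpha$. The displayed relations also give $\fl(P_2)=\alpha\fl(P_1)$ and $\fl(Q_2)=\alpha\fl(Q_1)$. Thus (b) holds on all of $W$, a contradiction.
\end{proof}

\subsection{A consequence of Ax's theorem}
We use the following case of \cite[Theorem 3]{Ax72}; see also \cite{Kir09}.

\begin{theorem}[Ax]\label{thm:ax}
Let $B/\KK$ be a non-zero abelian variety. Let $\gamma\in B(\KK[[t]])$ be a formal arc lying in no translate of a proper abelian subvariety. Then the Zariski closure of the arc $(\gamma,\log(\gamma-\gamma(0)))$ in $B\times\Lie B$ has dimension at least $\dim B+1$.
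\end{theorem}

\begin{lemma}\label{lem:ax}
Let $w(t)$ be a formal arc that is Zariski dense in $\bS$. For $i=1,2$, let $z_i(t)$ be $\log\big(s_i(w(t))-s_i(w(0))\big)$ plus any constant. If $z_1$ lies in an affine line, then $(w,z_2)$ is Zariski dense in $\bS\times\Lie\cJ$. The same holds with the indices interchanged.
\end{lemma}

\begin{proof}
The isogeny $(a,b)\mapsto(b+a,b-a)$ of $\cJ^2$ maps $(s_1,s_2)(\bS)$ onto a product of $2n$ curves, each generating its factor. So the arc $(s_1,s_2)(w)$ lies in no translate of a proper abelian subvariety of $\cJ^2$. By Theorem \ref{thm:ax}, the closure of $(w,z_1,z_2)$ has dimension at least $4n+1$. Forgetting $z_1$ lowers the dimension by at most $1$, and $\bS\times\Lie\cJ$ is irreducible of dimension $4n$.
\end{proof}

\section{Local orbits}\label{sec:orbits}

\subsection{Arcs}
Fix a place $p\leq\infty$ of $\Q$ and take $\KK=\overline\Q_p$. Let $x\in\cX^\circ(\Q_p)=\prod_{v\mid p}X^\circ(K_v)$ and $i\in\{1,2\}$. Lift $x$ to $y_i\in\prod_{v\mid p}Y_i^{\chi_v}(K_v)$, where the characters $\chi_v$ depend on $i$. Put
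\[ \cA_i=\prod_{v\mid p}J^{\chi_v}(K_v). \]
This is the group of $\Q_p$-points of a form of $\cJ$, so it is a compact Lie group of dimension $2n$ over $\Q_p$. The map $h\mapsto q_i(y_i+h)$ is an analytic isomorphism from a neighbourhood of $0$ in $\cA_i$ onto a neighbourhood of $x$.

If $p$ is finite, put $\lambda=\log\pi_i(y_i)$. If $p=\infty$, let $H_i(x)$ be the identity component of the closure of $\Z\pi_i(y_i)$ in $\cA_i$, and choose $\lambda$ such that $\exp(\R\lambda)$ is dense in this torus. An \emph{$i$-arc through $x$} is the germ at $t=0$ of
\[ t\longmapsto q_i\big(y_i+\exp(t\lambda)\big),\qquad t\in\Q_p. \]
By Lemma \ref{lem:two}, there is an analytic arc $w(t)$ in $\bS^\circ$ lying above it, defined over a finite extension of $\Q_p$, with $s_i(w(t))=s_i(w(0))+\exp(2t\lambda)$.

The Zariski closure of the arc $\exp(t\lambda)$ is the identity component of the Zariski closure of $\Z\pi_i(y_i)$. Indeed, it is irreducible, and for a suitable open subgroup $I\subseteq\Q_p$ the set $\exp(I\lambda)$ has the same topological closure as a subgroup of finite index in $\Z\pi_i(y_i)$. Hence the Zariski closure of $s_i(w(t))$ is a torsion coset of dimension $e_i(x)$. In particular, Lemma \ref{lem:ax} applies to $w(t)$ when $e_i(x)=2n$.

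\begin{lemma}\label{lem:general}
Suppose that $J$ is geometrically simple. Let $Z\subseteq U(\Q_p)$ be a non-empty set which contains a $1$-arc and a $2$-arc through each of its points. Then $Z$ contains a general point.
\end{lemma}

\begin{proof}
Let $e$ be the largest value of $e_1$ or $e_2$ on $Z$. By symmetry we may suppose that $e=e_1(x)$ for some $x\in Z$. Let $w(t)$ lie above a $1$-arc through $x$ in $Z$, and let $W$ be its Zariski closure. Then $W$ is irreducible and meets $\bS^\circ$, and $s_1(W)$ is a torsion coset of dimension $e$. So $W$ and $s_2(W)$ have dimension $e$ as well.

For each small $t$, the point $s_2(w(t))$ lies in a torsion coset of dimension at most $e$. One such coset occurs for uncountably many $t$. It then contains the whole arc, so it equals $s_2(W)$. Proposition \ref{prop:cosets} now gives $e=2n$.
\end{proof}

\subsection{Stable sets}

\begin{defi}
Let $Z\subseteq\cX(\Q_p)$ be closed. For $p$ finite and $M\geq1$, we say that $Z$ is \emph{$M$-stable} if it contains $[m]_ix$ whenever $x\in Z$, $i\in\{1,2\}$, $m\equiv1\pmod{2M}$, and $[m]_ix$ is defined. We call $Z$ \emph{stable} if it is $M$-stable for some $M$.

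For $p=\infty$, we call $Z$ \emph{stable} if it contains $q_i(y_i+h)$ whenever $x\in Z\cap\cX^\circ(\R)$, $i\in\{1,2\}$, $h\in H_i(x)$, and $q_i$ is defined at $y_i+h$.
\end{defi}

\begin{proposition}\label{prop:local}
Let $Z\subseteq\cX(\Q_p)$ be stable and let $x\in Z\cap\cX^\circ(\Q_p)$. Suppose either that $x$ is general, or that $J$ is geometrically simple and $x\in U(\Q_p)$. Then $x$ is an interior point of $Z$.
\end{proposition}

\begin{proof}
Suppose first that $p$ is finite and that $Z$ is $M$-stable. Extend the lifts $y_i$ analytically to a neighbourhood of $x$. Then each $z_i=\log\pi_i(y_i)$ is a chart near $x$, and we define $\phi_i^u$ by
\[ z_i\circ\phi_i^u=uz_i. \]
Choose a compact open neighbourhood $D$ of $x$ inside both charts, and inside $U(\Q_p)$ in the second case of the statement. For $k$ large, the maps $\phi_i^u$ with $u\in1+p^k\Z_p$ are analytic automorphisms of $D$.

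Let $M'$ be a multiple of $M$ that kills the torsion of both groups $\cA_i$ and is divisible by a high power of $p$. Then $M'\cA_i$ is a small neighbourhood of $0$, so $\phi_i^m=[m]_i$ on $D$ for all integers $m\equiv1\pmod{2M'}$. After increasing $k$, every $u\in1+p^k\Z_p$ is a limit of such integers. So the group $\Gamma$ generated by the $\phi_i^u$ preserves $Z\cap D$, and it suffices to show that the orbit $\Gamma x$ has an interior point. This orbit contains both arcs through each of its points. By Lemma \ref{lem:general} we may therefore assume that $x$ is general, say with $e_1(x)=2n$.

For $u\in1+p^k\Z_p$, let $\xi(u)$ be the derivative at $t=1$ of
\[ t\longmapsto(\phi_1^u)^{-1}\phi_2^t\phi_1^u(x). \]
It is a tangent vector at $x$. For $u$ near $1$, let $w(u)$ lie above the $1$-arc $\phi_1^u(x)$, compatibly with $y_1$ and $y_2$. Since $dz_2=\Theta\,dz_1$, we have
\[ dz_1(\xi(u))=u^{-1}\,\Theta(w(u))^{-1}z_2(\phi_1^u(x)). \]
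If a non-zero linear form $L$ vanished on all these vectors, then the arc $(w,z_2)$ would lie in the proper subvariety $L(\Theta(w)^{-1}z)=0$ of $\bS^\circ\times\Lie\cJ$. This contradicts Lemma \ref{lem:ax}. So there are $u_1,\dots,u_{2n}$ for which the $\xi(u_j)$ form a basis of the tangent space. The map
\[ (t_1,\dots,t_{2n})\longmapsto\Big(\prod_{j=1}^{2n}(\phi_1^{u_j})^{-1}\phi_2^{t_j}\phi_1^{u_j}\Big)(x) \]
takes values in $\Gamma x$ and has invertible derivative at $(1,\dots,1)$. We conclude by the inverse function theorem.

Now let $p=\infty$, and let $V$ be the connected component of $x$ in $\cX^\circ(\R)$. We show that $V\subseteq Z$. Applying Lemma \ref{lem:general} to $Z\cap V\cap U(\R)$ if necessary, we may assume that $x$ is general, say with $e_1(x)=2n$. Along a $1$-arc $x(t)$ through $x$, write
\[ \pi_2(y_2(t))=\pi_2(y_2(0))+\exp z_2(t). \]
Suppose that $H_2(x(t))$ is smaller than the identity component $\cA_2^0$. Then $\pi_2(y_2(t))$ is killed by a character of $\cA_2$ that is non-trivial on $\cA_2^0$. This places $z_2(t)$ in one of countably many affine hyperplanes. By Lemma \ref{lem:ax}, no such hyperplane contains the arc $z_2$. Hence some $x'=x(t)\in Z\cap V$ has $H_2(x')=\cA_2^0$. Lifting paths from $x'$ shows that every point of $V$ has the form $q_2(y_2(t)+h)$ with $h\in\cA_2^0$. So $V\subseteq Z$.
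\end{proof}

\subsection{The proof of Theorem \ref{thm:open}}
Let $\Omega$ be the closure of $X(K)$ in $\cX(\Q_S)$. By a \emph{slice at $p$} we mean a closed subset of $\cX(\Q_p)$ obtained from $\Omega$ by fixing the coordinates at the other places of $S$ to be points of $\cX^\circ$.

\begin{lemma}\label{lem:global}
Let $x\in\Omega$ have no coordinate on $E_i$, and let $y=(y_p)_{p\in S}$ be a lift of $x$ to twists of $Y_i$. Let $H$ be the closure of $\Z\pi_i(y)$ in the product of the corresponding groups $\cA_i$. Then $q_i(y+h)\in\Omega$ for every $h\in H$ for which $q_i(y+h)$ is defined.
\end{lemma}

\begin{proof}
If $h=\frac{m-1}2\pi_i(y)$, this point is $[m]_ix$. It lies in $\Omega$ because $[m]_i$ is a $K$-morphism on a Zariski-open set containing the coordinates of $x$. The general case follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $x=(x_p)\in\Omega$ be a general rational point or, if $J$ is geometrically simple, a point of $U(\Q_S)$. Choose $M\geq1$ killing the torsion of $J^\chi(K_v)$ for all finite $v$ above $S$ and all $\chi$. If $\infty\in S$, require also that the closure of $\Z M\pi_i(y_{i,\infty})$ be connected for $i=1,2$.

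Let $H_p$ be the closure of $\Z M\pi_i(y_{i,p})$. It is a pro-$p$ group for $p$ finite, and $H_\infty$ is the torus $H_i(x_\infty)$. A closed subgroup of $\prod_pH_p$ that surjects onto each factor is the whole product. Indeed, the dual of $H_\infty$ is torsion-free, and the duals of the other factors are primary for distinct primes. So the group $H$ of Lemma \ref{lem:global} contains $\prod_pH_p$.

This argument applies to any point as in Lemma \ref{lem:global}, with $M$ depending only on its real coordinate. Hence every slice at $\infty$ is stable. For $p$ finite, every slice at $p$ is $M$-stable, provided its real coordinate, if any, is $x_\infty$.

For $p$ finite, the intersection of all $M$-stable sets containing $x_p$ is $M$-stable. By Proposition \ref{prop:local}, it contains a neighbourhood $D_p\subseteq\cX^\circ(\Q_p)$ of $x_p$. In the same way, some neighbourhood $D_\infty$ of $x_\infty$ lies in every stable set containing $x_\infty$. Varying the finite coordinates one at a time, and the real coordinate last, we obtain $\prod_{p\in S}D_p\subseteq\Omega$.
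\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section Assumption \ref{ass} holds, and $A$ has any dimension at least $2$.

\subsection{Twists with simple Weil restriction}
We need two results of Morgan. The first is obtained in the proof of \cite[Corollary 7.7]{Mor23}, from Proposition 7.5 and Theorem 1.14 of that paper. The second is \cite[Lemma 2.8, Remark 3.2 and Proposition 3.3]{Mor23}, applied to $A^{\chi_1}$.
\begin{itemize}
\item[(M1)] There is a quadratic character $\chi_1$ such that $A^{\chi_1}$ has odd $2^\infty$-Selmer rank and the Cassels--Tate pairing on $\Sel^2(A^{\chi_1}/K)$ has kernel $\{0,\fa\}$.
\item[(M2)] There are a finite set of places $S_0$, containing those above $2$ and $\infty$, and a finite Galois extension $F/K$, containing $K(A[2])$ and unramified outside $S_0$, with the following property. Let $\eta$ be a quadratic character that is trivial at all places of $S_0$ and is ramified only at primes whose Frobenius fixes no non-zero vector of $A[2]$. Then $A^{\chi_1}$ and $A^{\chi_1\eta}$ have the same $2$-Selmer group, and their $2^\infty$-Selmer ranks have the same parity. The two $\frac12\Z/\Z$-valued Cassels--Tate pairings differ by a sum over the primes ramified in $\eta$, in which each term depends only on the Frobenius class of the prime in $\textup{Gal}(F/K)$.
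\end{itemize}

\begin{proposition}\label{prop:twists}
There are infinitely many quadratic characters $\chi$ such that $Y^\chi(K)\neq\emptyset$, the group $A^\chi(K)$ has rank $1$, and $\textup{R}_{K/\Q}A^\chi$ is simple over $\Q$.
\end{proposition}

\begin{proof}
Choose a modulus $\mathfrak m$ supported on $S_0$ such that elements congruent to $1$ modulo $\mathfrak m$ are squares at all places of $S_0$. By (B) and the Chebotarev density theorem, there are infinitely many primes of degree $1$ whose Frobenius fixes no non-zero vector of $A[2]$. Among them choose $\mathfrak r_1$ and $\mathfrak r_2$, above distinct large rational primes $r_1$ and $r_2$, with the same Frobenius class in $\textup{Gal}(F/K)$ and the same ray class modulo $\mathfrak m$. Then $\mathfrak r_1\mathfrak r_2^{-1}=(\alpha)$ with $\alpha\equiv1\bmod\mathfrak m$. The character $\eta$ of $K(\sqrt\alpha)$ is trivial at $S_0$ and is ramified exactly at $\mathfrak r_1$ and $\mathfrak r_2$. Put $\chi=\chi_1\eta$. As $r_1$ may be arbitrarily large, there are infinitely many such $\chi$.

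The two terms in (M2) cancel, so (M1) holds with $\chi$ in place of $\chi_1$. Since $A(K)[2]=0$, the $2$-Selmer group is the $2$-torsion of the $2^\infty$-Selmer group. The kernel $\{0,\fa\}$ of the pairing contains the $2$-torsion of the maximal divisible subgroup, which has odd dimension. So the $2^\infty$-Selmer rank is $1$ and $\fa$ is divisible. By (E), the group $A^\chi(K)$ has rank $1$ and $Y^\chi(K)\neq\emptyset$.

The rational $2$-adic Tate module of $\textup{R}_{K/\Q}A^\chi$ is a direct sum $\bigoplus_\sigma V_\sigma$ over the embeddings of $K$ into $\overline\Q$, and $G_\Q$ permutes the summands transitively. Since $r_1$ is large, it is unramified in $K$, the variety $A$ has good reduction above it, and $\mathfrak r_1$ is the only prime above it at which $\chi$ ramifies. As $\mathfrak r_1$ has degree $1$, some inertia element at $r_1$ acts as $-1$ on one summand and trivially on the rest. Hence every $G_\Q$-stable subspace is the sum of its projections to the $V_\sigma$.

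Let $B$ be a non-zero abelian subvariety of $\textup{R}_{K/\Q}A^\chi$ over $\Q$. The adjoint map $B_K\to A^\chi$ is non-zero, and it is surjective because $A^\chi$ is simple over $K$ by (A). So the Tate module of $B$ contains one summand $V_\sigma$, hence all of them.
\end{proof}

\subsection{Completion of the proof}
Take $\chi$ as in Proposition \ref{prop:twists} and let $y\in Y^\chi(K)$. By \eqref{eq:nontorsion} and simplicity, $\pi(y)$ generates a Zariski-dense subgroup of $\textup{R}_{K/\Q}A^\chi$. So the points $q([m]y)$ are Zariski dense in $\textup{R}_{K/\Q}X$. This is the first assertion of (ii).

If $A$ is the Jacobian of a genus $2$ curve, one of these points lies in $X^\circ$, and it is general. Apply Theorem \ref{thm:open}(i) to the set of places of $\Q$ below $S$, and project to $\prod_{v\in S}X(K_v)$. This proves (i).

For the last assertion we use \cite[Theorem 1.3]{CDJLZ22}: given finitely many ramified covers of an abelian variety over $K$, any Zariski-dense group of rational points contains a coset of finite index none of whose points lifts to a rational point of one of the covers. The division of covers into three types below follows \cite{GH22}; compare also \cite[Theorem 2.5]{Xu26}.

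Suppose that every $A[\ell]$ is simple. Consider finitely many finite covers $W\to X$ of degree at least $2$, with $W$ normal and geometrically integral. We must find a Zariski-dense set of points of $X(K)$ that lift to no $W(K)$. Let $W^\chi$ be the pull-back of $W$ to $Y^\chi\setminus\pi^{-1}(0)$. It is an \'etale double cover of an open subset of $W$.

If $W^\chi$ is geometrically reducible, this double cover is given by a character $\chi\chi_W$ of $K$, with $\chi_W$ independent of $\chi$. Then $W^\chi(K)=\emptyset$ unless $\chi=\chi_W$. Fix $\chi$ as in Proposition \ref{prop:twists}, different from all the $\chi_W$. The group $A^\chi(K)$ is torsion-free of rank $1$. As $\fa\neq0$, we can choose $y\in Y^\chi(K)$ such that $\pi(y)$ generates it.

Next suppose that $W^\chi$ is geometrically irreducible and \'etale over $Y^\chi\setminus\pi^{-1}(0)$. By purity and the Serre--Lang theorem, it extends to a torsor $\overline W$ under an abelian variety $B$, and the map $\overline W\to Y^\chi$ is compatible with an isogeny $\varphi:B\to A^\chi$ of degree at least $2$. For a prime $\ell\mid\deg\varphi$, the module $\varphi(B[\ell])$ is a proper submodule of $A^\chi[\ell]$. It is therefore zero, and $\varphi$ is divisible by $\ell$. If $z\in W^\chi(K)$ lay above $y$, the involution of $W^\chi$ would give a rational point $z'$ above $\iota y$. Then $\pi(y)=y-\iota y=\varphi(z-z')$ would be divisible by $\ell$, which is false. The image of $\overline W(K)$ is empty or a coset of $\varphi(B(K))$. It thus misses $y+MA^\chi(K)$, where $M$ is the product of the degrees of the given covers.

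Each remaining $W^\chi$ extends by normalisation to a ramified cover of $Y^\chi$. Take $y$ as origin and apply the quoted theorem to $MA^\chi(K)$. We obtain a Zariski-dense subset of $Y^\chi(K)$ that lifts to no $W^\chi(K)$. Its image in $X$ is the required set. \qed

\section{Density at suitable primes}\label{sec:dense}

\subsection{A transitivity lemma}
Let $\cG$ be the set of maps $g:\Z_p^2\to\Z_p^2$, given by power series over $\Z_p$ with coefficients tending to $0$, such that $g$ is an invertible affine map modulo $p$ and has degree at most $2$ modulo $p^2$. By Hensel's lemma, $\cG$ is a group under composition. A vector is \emph{primitive} if it is non-zero modulo $p$. The following is a non-linear variant of Serre's lifting lemma for $\SL_2$ \cite[IV.3.4]{Ser68}.

\begin{lemma}\label{lem:trans}
Let $p\geq5$. Let $\Gamma\subseteq\cG$ be a subgroup containing $-1$, whose linear parts modulo $p$ include all of $\SL_2(\F_p)$. Then a closed $\Gamma$-invariant subset of $\Z_p^2$ that contains one primitive vector contains them all.
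\end{lemma}

\begin{proof}
If $g\in\Gamma$ reduces to $z\mapsto Az+b$, then $g\circ(-1)\circ g^{-1}\circ(-1)$ reduces to translation by $2b$. So the reduction of $\Gamma$ contains $A$, and hence contains the linear group $\SL_2(\F_p)$. This group is transitive on non-zero vectors modulo $p$.

Let $\nu$ be a matrix over $\Z_p$ with $\nu^2=0$, and choose $g=1+\nu+pR$ in $\Gamma$. Modulo $p^2$ we have
\[ g^p(z)\equiv z+p\nu z+p\sum_{j=0}^{p-1}\big(1+(p-1-j)\nu\big)R(z+j\nu z). \]
Modulo $p$, the summand is a polynomial in $j$ of degree at most $3<p-1$, so the sum vanishes modulo $p$.

Next, if $h=\textup{id}+p^kw$ with $k\geq1$, induction on $j$ gives
\[ h^j\equiv\textup{id}+jp^kw+\tbinom j2p^{2k}(Dw)w\pmod{p^{3k}}. \]
Hence $h^p\equiv\textup{id}+p^{k+1}w\pmod{p^{k+2}}$. We conclude that
\[ g^{p^k}(z)\equiv z+p^k\nu z\pmod{p^{k+1}}\qquad\text{for all }k\geq1. \]
For primitive $z$, the vectors $\nu z$ span $\F_p^2$ as $\nu$ varies. By successive approximation, the orbit of $z$ is dense in the set of primitive vectors.
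\end{proof}

\subsection{Stable sets at a suitable prime}
Let $K=\Q$, let $p$ be a suitable prime exceeding a sufficiently large absolute constant, and let $Z\subseteq X(\Q_p)$ be $1$-stable. Let $F$ be the unramified quadratic extension of $\Q_p$, with conjugation $P\mapsto P^*$. A bar denotes reduction modulo $p$.

Since $pN_p$ is odd, $J[2]$ has trivial $H^0$ and $H^1$ over $\Q_p$ and over $F$. So $\pi_i:Y_i^\chi(\Q_p)\to J^\chi(\Q_p)$ is a homeomorphism for every $\chi$, and $\widetilde\Sigma(F)\to\Sigma(F)$ is a bijection.

If $\chi$ is ramified, each point of $J^\chi(\Q_p)$ reduces to a $2$-torsion point of $J(\F_p)$, hence to $0$. So $J^\chi(\Q_p)$ is a pro-$p$ group. We denote the trivial character and the non-trivial unramified character by $+$ and $-$, and write $J^\pm$ for $J^\pm(\Q_p)$. These are the eigenspaces of conjugation on $J(F)$, and
\[ J(F)=J^+\times J^-,\qquad J^\pm=T^\pm\times\Lambda^\pm. \]
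Here $T^\pm$ is the torsion subgroup, so that $T^+\times T^-\cong J(\F_{p^2})$. The group $\Lambda^\pm\cong\Z_p^2$ is the kernel of reduction, which we identify with an eigenspace in $\fj(\mathcal O_F)$ by means of $p^{-1}\log$.

Let $Z_i^\chi\subseteq J^\chi(\Q_p)$ consist of $0$ and the non-zero points $\pi_i(y)$ with $q_i(y)\in Z$. It is closed and stable under odd multiples. As $J^\chi(\Q_p)$ is profinite of odd order, it is stable under all multiples.

\begin{lemma}\label{lem:links}
Let $\{i,j\}=\{1,2\}$.
\begin{itemize}
\item[(i)] Let $P\in C(F)$ with $\fl(P)\neq\fl(P^*)$, and let $P^+=P+P^*-\kappa$ and $P^-=P-P^*$ be the components of $2P-\kappa$. Then $P^+\in Z_i^+$ if and only if $P^-\in Z_j^-$.
\item[(ii)] If some $Z_j^\chi$ is a neighbourhood of $0$, then $2R-\kappa\in Z_i^+$ for all $R\in C(\Q_p)$.
\item[(iii)] If $(P,Q)$ lies above a point of $X(\Q_p)$, then one of $s_1(P,Q)$ and $s_2(P,Q)$ has non-zero reduction.
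\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the unique point of $\widetilde\Sigma(F)$ over $(P,P^*)$. By uniqueness, its conjugate is its image under $\sigma_2$. So it maps to a point $x\in X^\circ(\Q_p)$ with $s_1=P^-$ and $s_2=P^+$. For $i=2$, both conditions say that $x\in Z$. For $i=1$, use $(P,(P^*)')$ and $\sigma_1$ instead.

(ii) Let $y_0$ be the $\Q_p$-point of $\pi_j^{-1}(0)$. In the blow-up of $Y_j^\chi$, each $\Q_p$-point of the exceptional line over $y_0$ is a limit of $\Q_p$-points off that line. So $Z$ contains all $\Q_p$-points of the corresponding line in $E_j$. If $j=1$, one of these is the image of the point of $\widetilde\Sigma(\Q_p)$ over $(R,R)$, and there $s_2=2R-\kappa$. If $j=2$, use $(R,R')$.

(iii) Otherwise $\overline P=\overline Q=\overline P{}'$ is a Weierstrass point. Since the pair $\{\fl(P),\fl(Q)\}$ is defined over $\Q_p$, this Weierstrass point is $\F_p$-rational. That is excluded because $p$ is suitable.
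\end{proof}

\begin{lemma}\label{lem:spread}
Let $\{i,j\}=\{1,2\}$. If $2R-\kappa\in Z_i^+$ for all $R\in C(\Q_p)$, then $Z_i^+=J^+$ and $Z_j^-=J^-$.
\end{lemma}

\begin{proof}
For a cyclic subgroup $H=\langle\tau\rangle$ of $T^+$, put
\[ \cL(H)=\{z\in\Lambda^+:(\tau,z)\in Z_i^+\}. \]
Define $\cL(H)$ for cyclic $H\subseteq T^-$ in the same way, using $Z_j^-$. Since $p\nmid N_p$, the closure of $\Z(\tau,z)$ is $H\times\Z_pz$. So $\cL(H)$ is closed, stable under multiplication by $\Z_p$, and independent of the generator $\tau$.

Write $N_p=N'N''$, where $N'$ is the product of the primes dividing $N_p$ exactly once. If $d^2$ is the largest square dividing $N_p$, then $N''\leq d^3\leq p^{3/4}$. Call a cyclic subgroup of $T^\pm$ \emph{large} if it contains $T^\pm[N']$. Every element of $T^\pm$ lies in a large cyclic subgroup. It therefore suffices to prove that $\cL(H)=\Lambda^\pm$ for all large $H$.

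\emph{Step 1: counting.} Let $k\in\{1,2\}$. For a non-trivial character $\psi$ of the odd order group $J(\F_{p^k})$, the Weil bound gives $|\sum_{P\in C(\F_{p^k})}\psi(2P-\kappa)|\leq2p^{k/2}$. Hence, for any subgroup $B$ of index $b$,
\begin{equation}\label{eq:weil}
\#\{P\in C(\F_{p^k}):2P-\kappa\in B\}=\#C(\F_{p^k})/b+O(p^{k/2}).
\end{equation}
The integer $N_p$ has $p^{o(1)}$ divisors. Apply M\"obius inversion to \eqref{eq:weil} with $k=1$, over the subgroups of index dividing $N'$. It shows that there are $p^{1-o(1)}$ points $\overline R\in C(\F_p)$ for which $2\overline R-\kappa$ generates a large subgroup. Fix one, and call this subgroup $H_0$.

Now let $H^+\subseteq T^+$ and $H^-\subseteq T^-$ be large. Call $\overline P\in C(\F_{p^2})$ a \emph{link} if $\overline P{}^+$ generates $H^+$ and $\overline P{}^-$ generates $H^-$. The index of $H^+\times H^-$ divides $N''$. By \eqref{eq:weil} with $k=2$ and M\"obius inversion, the number of links is
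\begin{equation}\label{eq:links}
\#C(\F_{p^2})\frac{\varphi(\#H^+)\varphi(\#H^-)}{N_p}+O(p^{1+o(1)})\ \geq\ p^{5/4-o(1)},
\end{equation}
where $\varphi$ is Euler's function. All these estimates are uniform in $C$. Large subgroups are non-zero, so every link satisfies $\fl(\overline P)\neq\fl(\overline P{}^*)$.

\emph{Step 2: the map attached to a link.} Parametrise the residue disc of a link $\overline P$ by setting a local parameter equal to $pu$, with $u\in\mathcal O_F$. Integrating the regular differentials gives
\begin{equation}\label{eq:expansion}
p^{-1}\log(2P-\kappa)=c_0+\sum_{k\geq1}c_k\frac{p^{k-1}}{k}u^k,\qquad c_k\in\fj(\mathcal O_F),
\end{equation}
where $\overline c_1$ spans $\fl(\overline P)$. The two components of \eqref{eq:expansion} are maps $\mathcal O_F\to\Lambda^\pm$ with linear parts $u\mapsto(c_1u\pm c_1^*u^*)/2$. These are invertible modulo $p$, because $\overline c_1$ and $\overline c_1^*$ are linearly independent. After choosing $\Z_p$-bases, both components therefore lie in $\cG$.

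Composing one with the inverse of the other, we obtain a bijection $h_{\overline P}:\Lambda^+\to\Lambda^-$ in $\cG$. Its linear part modulo $p$ is the restriction of $\Theta_{\overline P}=\Theta(\overline P,\overline P{}^*)$. By Lemma \ref{lem:links}(i),
\begin{equation}\label{eq:transfer}
h_{\overline P}\big(\cL(H^+)\big)=\cL(H^-).
\end{equation}

\emph{Step 3: linear parts.} Fix a link $\overline P_0$. Let $\Gamma$ be generated by $-1$ and the maps $h_{\overline P_0}^{-1}h_{\overline P}$, as $\overline P$ runs over the links. By \eqref{eq:transfer}, $\Gamma$ preserves $\cL(H^+)$. The linear parts $\Theta_{\overline P_0}^{-1}\Theta_{\overline P}$ have determinant $1$, and we claim that they generate $\SL_2(\F_p)$.

Let $e\in\fj(\F_p)$ be non-zero. The line $\fl(\overline P{}^*)$ is not $\F_p$-rational, so it does not contain $e$. Hence $e+\Theta_{\overline P}e$ spans $\fl(\overline P)$, and $\Theta_{\overline P}e$ determines $\overline P$ up to two choices. By \eqref{eq:links}, every non-zero vector thus has an orbit of size at least $p^{5/4-o(1)}$ under the group generated by the linear parts. By Dickson's classification, a proper subgroup of $\SL_2(\F_p)$ either preserves a line or has order at most $\max(2p+2,120)$. For large $p$ both cases are impossible, which proves the claim.

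\emph{Step 4: conclusion.} The expansion \eqref{eq:expansion} also holds on the residue disc of $\overline R$ in $C(\Q_p)$, with $u\in\Z_p$ and $\overline c_1\neq0$. By hypothesis its values lie in $\cL(H_0)$, so this set contains a primitive vector. Apply Step 3 with $H^+=H_0$ and any large $H^-$. Lemma \ref{lem:trans} and stability under $\Z_p$ then give $\cL(H_0)=\Lambda^+$. By \eqref{eq:transfer}, we get $\cL(H^-)=\Lambda^-$ for every large $H^-$, and then $\cL(H^+)=\Lambda^+$ for every large $H^+$.
\end{proof}

\begin{proposition}\label{prop:all}
If some $Z_j^\chi$ is a neighbourhood of $0$, then $Z=X(\Q_p)$.
\end{proposition}

\begin{proof}
Let $i$ be the other index. Lemmas \ref{lem:links}(ii) and \ref{lem:spread} give $Z_i^+=J^+$ and $Z_j^-=J^-$. In particular $Z_i^+$ is a neighbourhood of $0$, so the same holds with $i$ and $j$ interchanged. By Lemma \ref{lem:links}(iii), every point of $X^\circ(\Q_p)$ lifts to an unramified twist of $Y_1$ or of $Y_2$. So $Z$ contains $X^\circ(\Q_p)$, which is dense in $X(\Q_p)$.
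\end{proof}

\subsection{The proof of Theorem \ref{thm:dense}}
By Raynaud's theorem, there is $n_0\geq1$ that kills $s_1(w)$ and $s_2(w)$ for every $w\in\Sigma$ at which both are torsion. Let $x\in U(\Q)$. For some $j$, the lift $y_j$ of $x$ has $\pi_j(y_j)$ of infinite order. Choose $p_1$, larger than the absolute constant above, such that $n_0\pi_j(y_j)$ has non-zero reduction at all primes $p>p_1$.

Let $p>p_1$ be suitable. We claim that the only $1$-stable set $Z$ containing $x$ is $X(\Q_p)$. Since $\pi_j(y_j)$ has non-zero reduction, the local character $\chi$ attached to $y_j$ is unramified. Write $\pi_j(y_j)=(\tau,z)$, so that $n_0\tau\neq0$. Then $(\tau,0)\in Z_j^\chi$; let $x'\in Z$ be the corresponding point. Above $x'$, the value of $s_j$ is torsion and is not killed by $n_0$. So the value of the other map $s_i$ has infinite order, and $x'\in U(\Q_p)$.

By Proposition \ref{prop:local}, the set $Z_j^\chi$ is a neighbourhood of $(\tau,0)$. Multiplying by the order of $\tau$, we see that it is a neighbourhood of $0$. Proposition \ref{prop:all} proves the claim.

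Under the hypothesis in the last sentence of the theorem, we may take $n_0=2$. For any suitable $p$, Lemma \ref{lem:links}(iii) then provides an index $j$ for which $n_0\pi_j(y_j)$ has non-zero reduction. So the claim holds with $p_1$ absolute.

Finally, let $S$ be as in the theorem. The profinite order of each $J^\chi(\Q_p)$ involves only primes dividing $pN_p$. By coprimality, the group $H$ in Lemma \ref{lem:global} is the product of its projections. So all slices of $\Omega$ are $1$-stable. Starting from $x$ and applying the claim to one coordinate at a time, we find that $\Omega$ contains $\prod_{p\in S}X^\circ(\Q_p)$. This set is dense in $\prod_{p\in S}X(\Q_p)$. \qed

\section{Example: sextics with Galois group $S_6$}

\begin{proof}[Proof of Theorem \ref{thm:sextic}]
The hypotheses imply Assumption \ref{ass}, by \cite[Example 1.6 and the proof of Corollary 1.12]{Mor23}. So $X(\Q)\neq\emptyset$. By Zarhin's theorem \cite{Zar00}, the Jacobian of $y^2=f(x)$ has geometric endomorphism ring $\Z$ when $f$ has degree at least $5$ and full symmetric Galois group. Hence $J$ is geometrically simple.

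We show that $X(\Q)=U(\Q)$. A rational point of $E_i$ would give a rational point of $\pi_i^{-1}(0)$. Over the splitting field of $f$, adding a Weierstrass point gives an isomorphism of $2$-coverings $Y_1\cong Y_2$. So for either $i$ the class $\fa$ would become trivial over that field, contrary to hypothesis. Thus $X(\Q)=X^\circ(\Q)$. By \eqref{eq:nontorsion}, no rational point satisfies condition (a) of Definition \ref{def:U}, and condition (b) is empty over $\Q$.

Part (i) now follows from Theorem \ref{thm:open}(ii). A large prime as in part (ii) is suitable, so part (ii) is the case $S=\{p\}$ of Theorem \ref{thm:dense}.
\end{proof}

\end{document}
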